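\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\Fc{{\mathcal F}}
\def\Lc{{\mathcal L}}
\def\Pc{{\mathcal P}}
\def\ab{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\cb{{\mathbf c}}
\def\eb{{\mathbf e}}
\def\hb{{\mathbf h}}
\def\pb{{\mathbf p}}
\def\qb{{\mathbf q}}
\def\ssb{{\mathbf s}}
\def\ub{{\mathbf u}}
\def\xb{{\mathbf x}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
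\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\begin{document}

\title{The structure of almost Gorenstein normal affine semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a normal affine semigroup of rank $d$, not necessarily simplicial. A wall of $H$ consists of $d-1$ elements of the Hilbert basis whose sum is a minimal generator of the canonical module. Each wall cuts $H$ into two normal semigroups. We prove that $K[H]$ is almost Gorenstein in the sense of Goto, Takahashi and Taniguchi if and only if, after cutting until no wall is left, every piece has an Ulrich element in the sense of Herzog, Jafari and Stamate. For $d=3$ this gives a complete classification: $K[H]$ is almost Gorenstein if and only if no bounded facet of the Newton polyhedron of its maximal ideal contains two interior points of $H$. We also show that an isolated cyclic quotient singularity of dimension at least three without walls is almost Gorenstein only if it is Gorenstein.
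\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a normal affine semigroup of rank $d\geq 2$, let $K$ be a field, and let $R=K[H]$, with monomial maximal ideal $\mm$. The subject of this paper is the question of when $R$ is almost Gorenstein.

Almost Gorenstein rings were defined in dimension one by Barucci and Fr\"oberg \cite{BF} and by Goto, Matsuoka and Phuong \cite{GMP}, and in all dimensions by Goto, Takahashi and Taniguchi \cite{GTT}. Following \cite{GTT}, we call $R$ \emph{almost Gorenstein} if there is an exact sequence
\begin{equation}\label{ses}
0\to R_\mm \xrightarrow{\ f\ } \omega_{R_\mm}\to E\to 0
\end{equation}
in which $E$ is an Ulrich module. This means that the number of generators $\mu(E)$ equals the multiplicity $e(E)$; we allow $E=0$.

Herzog, Jafari and Stamate \cite{HJS} studied the multigraded form of this condition. The canonical module $\omega_R$ is spanned by the monomials $\xb^\bb$ with $\bb$ in the set $\omega_H$ of interior points of $H$. They call $\bb$ an \emph{Ulrich element} if one can take $f=\xb^\bb$ in \eqref{ses}. They give a criterion for Ulrich elements in the simplicial semigroups that they call slim, and make it explicit for $d=2$. Eto, Matsuoka, Numata and Watanabe \cite{EMNW} extended this to simplicial semigroups that need not be normal.

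Ulrich elements alone do not decide whether $R$ is almost Gorenstein. For $d=2$ the ring is always almost Gorenstein \cite[Section 11]{GTT}, while $H$ often has no Ulrich element \cite{HJS}. In higher dimension the property is understood for particular standard graded classes, such as Hibi rings \cite{Miyazaki}; see also \cite{Higashitani}. Endo \cite{Endo} recently proved that the local and the graded notions agree for standard graded domains. In general $R$ has no standard grading, and $f$ cannot be chosen homogeneous.

We show that the difference between the two notions has exactly one source.

\medskip

\noindent{\bf Definition \ref{def:wall}.} A \emph{wall} of $H$ consists of $d-1$ elements of the Hilbert basis of $H$ whose sum is a minimal generator of $\omega_H$.

\medskip

The hyperplane spanned by a wall cuts $H$ into two normal semigroups of rank $d$. Repeating this, we arrive at finitely many semigroups without walls, which we call \emph{blocks}. Our main result holds in every dimension and over every field.

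\medskip

\noindent{\bf Theorem \ref{main}.} \emph{The ring $K[H]$ is almost Gorenstein if and only if every block of $H$ has an Ulrich element. In particular, if $H$ has no walls, then $K[H]$ is almost Gorenstein if and only if $H$ has an Ulrich element.}

\medskip

Thus every almost Gorenstein normal affine semigroup ring is assembled from those considered in \cite{HJS}. For slim semigroups of rank at least three the two notions coincide (Corollary~\ref{slim}). In rank two all blocks are regular, and the Ulrich elements can be read off at once (Corollary~\ref{two}).

The proof has three parts. In Section~\ref{sec:defect} we compute the minimum $\delta(H)$ of $e(E)-\mu(E)$ over all sequences \eqref{ses} from the Newton polyhedron $\Gamma=\conv(H\setminus\{0\})$. In Section~\ref{sec:walls} we prove that $\delta$ is additive under cutting. The main step is in Section~\ref{sec:main}. There we show that, if $\delta(H)=0$ and $H$ has no Ulrich element, then a general curve section of $R$ splits. A residue computation on this curve then produces a wall.

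The model for our decomposition is the theorem of Matsuoka and Murai \cite{MM} that almost Gorenstein* simplicial complexes are ridge sums of indecomposable ones. Their proof rests on the standard grading and on Hochster's formula, neither of which is available here. Related results on fiber products are in \cite{EGI}, and a geometric description of the property for surface singularities is in \cite{OWY}.

In rank three we obtain a complete answer. Let $I_H$ be the set of elements of $\omega_H$ that lie on a bounded facet of $\Gamma$. Join two of them if they lie on a common bounded facet, and let $\kappa(H)$ be the number of connected components of this graph.

\medskip

\noindent{\bf Theorem \ref{three}.} \emph{If $d=3$, then $\delta(H)=|I_H|-\kappa(H)$. Hence $K[H]$ is almost Gorenstein if and only if no bounded facet of $\Gamma$ contains two elements of $\omega_H$.}

\medskip

In Section~\ref{sec:quot} we apply the main theorem to quotient singularities.

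\medskip

\noindent{\bf Theorem \ref{quotient}.} \emph{Let $K[H]$ be an isolated cyclic quotient singularity of dimension $d\geq 3$ such that $H$ has no walls. Then $K[H]$ is almost Gorenstein if and only if it is Gorenstein.}

\section{Background on affine semigroups and their Newton polyhedra}
\label{sec:background}

Throughout, $C\subset\RR^d$ is a pointed rational cone of dimension $d\geq 2$, $H=C\cap\ZZ^d$ and $R=K[H]$. We write $B_H$ for the Hilbert basis, and call $H$ \emph{regular} if $H\cong\NN^d$. By the theorems of Hochster, Danilov and Stanley \cite[Section 6.3]{BH}, $R$ is Cohen--Macaulay, and $\omega_R$ is the monomial ideal with exponents in
\[
\omega_H=\ZZ^d\cap\inte C.
\]
Let $G(\omega_H)$ be the minimal generating set of the semigroup ideal $\omega_H$. Its cardinality $r(H)$ is the type of $R$. All multiplicities are taken with respect to $\mm$.

Let $\Gamma=\conv(H\setminus\{0\})$, and let $\Fc$ be the set of its bounded facets. The unbounded facets are the sets $\Gamma\cap C'$ with $C'$ a facet of $C$. Hence the cones over the members of $\Fc$ subdivide $C$. The union $\Sigma$ of the bounded facets is the \emph{Newton boundary}. Its lattice points belong to $B_H$. For $F\in\Fc$ we use the following notation:
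\begin{itemize}
\item $\nu_F\colon\ZZ^d\to\ZZ$ is the primitive linear form whose minimum on $\Gamma$ is attained along $F$, and $z_F>0$ is that minimum;
\item $v_F$ is the normalized volume of $F$ in the lattice of its affine hull;
\item $w_F=\min\nu_F(\omega_H)$ and $W_F=\{\cb\in\omega_H:\nu_F(\cb)=w_F\}$.
\end{itemize}
Note that $W_F\subseteq G(\omega_H)$. We also write $\nu_F$ for the corresponding monomial valuation of the fraction field of $R$. Finally, set
\[
e_\partial(H)=\sum_{C'}\Vol(C'\setminus\Gamma).
\]
Here $C'$ runs over the facets of $C$, and the volume is normalized with respect to the lattice in the span of $C'$.

Let $X=\operatorname{Spec}R$, and let $\pi\colon\widetilde X\to X$ be the normalized blow-up of $\mm$. It is the toric variety of the normal fan of $\Gamma$. Its exceptional prime divisors $D_F$ correspond to the facets $F\in\Fc$. The ideal $\mm$ generates the invertible sheaf $\Lc=\mathcal O(-Z)$, where $Z=\sum_F z_FD_F$, and $(\Lc^{d-1}\cdot D_F)=v_F$; see \cite{Fulton}.

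The next lemma is well known. Part (b) is the toric case of Rees' degree formula \cite{Rees}.

\begin{Lemma}\label{rees}
The following hold.
\begin{enumerate}
\item[(a)] $e(R)=\sum_F v_Fz_F=\Vol(C\setminus\Gamma)$. This number is $1$ only if $H$ is regular.
\item[(b)] $e(R_\mm/fR_\mm)=\sum_F v_F\,\nu_F(f)$ for every nonzero $f\in\mm R_\mm$.
\item[(c)] $e(R/\omega_R)=e_\partial(H)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\operatorname{div}(\pi^*f)=D+\sum_F\nu_F(f)D_F$, where $D$ is the strict transform of $\operatorname{div} f$. By \cite[Section 4.3]{FultonIT},
\[
e(R)=(\Lc^{d-1}\cdot Z)\qquad\text{and}\qquad e(R_\mm/fR_\mm)=(\Lc^{d-2}\cdot Z\cdot D).
\]
The first equality gives the formula in (a). If the sum is $1$, then there is a single bounded facet and its vertices form a basis of $\ZZ^d$. The second equality gives (b), because $(\Lc^{d-2}\cdot Z\cdot\operatorname{div}(\pi^*f))=0$ and $(\Lc^{d-2}\cdot Z\cdot D_F)=-v_F$.

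The ring $R/\omega_R$ is reduced, with components $K[H\cap C']$. So (c) follows from (a) applied to the facets of $C$; for $d=2$ these are rays and there is nothing to prove.
\end{proof}

\section{The almost Gorenstein defect}
\label{sec:defect}

For $0\neq f\in\omega_{R_\mm}$ let $E_f=\omega_{R_\mm}/fR_\mm$. This module is zero or Cohen--Macaulay of dimension $d-1$ \cite[Lemma 3.1]{GTT}. In particular $\mu(E_f)\leq e(E_f)$.

\begin{Definition}
The \emph{defect} of $H$ is the integer
\[
\delta(H)=\sum_{F\in\Fc}v_Fw_F-e_\partial(H)-r(H)+1 .
\]
\end{Definition}

\begin{Proposition}\label{defect}
For every nonzero $f\in\omega_{R_\mm}$ one has $e(E_f)-\mu(E_f)\geq\delta(H)\geq0$. The first inequality is an equality if $\nu_F(f)=w_F$ for all $F\in\Fc$, and in particular for
\[
f_0=\sum_{\cb\in G(\omega_H)}\xb^\cb .
\]
If $H$ is not regular, it is an equality only if $\nu_F(f)=w_F$ for all $F$.
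\end{Proposition}

\begin{proof}
The exact sequence $0\to E_f\to R_\mm/fR_\mm\to R_\mm/\omega_{R_\mm}\to0$ and Lemma~\ref{rees} give $e(E_f)=\sum_Fv_F\nu_F(f)-e_\partial(H)$. Put $\theta=1$ if $f\in\mm\omega_{R_\mm}$, and $\theta=0$ otherwise. Then $\mu(E_f)=r(H)-1+\theta$, so
\[
e(E_f)-\mu(E_f)=\delta(H)+\sum_Fv_F\big(\nu_F(f)-w_F\big)-\theta .
\]
All terms of the sum are nonnegative. If $\theta=1$, then $\nu_F(f)\geq w_F+z_F$ for all $F$. The sum is then at least $e(R)$, and $e(R)\geq2$ unless $H$ is regular. This proves the first inequality and the statements on equality. Taking $f=f_0$ shows that $\delta(H)\geq0$.
\end{proof}

\begin{Corollary}\label{criterion}
\begin{enumerate}
\item[(a)] $R$ is almost Gorenstein if and only if $\delta(H)=0$. In that case $E_{f_0}$ is an Ulrich module. In particular, the property does not depend on $K$.
\item[(b)] $H$ has an Ulrich element if and only if $\delta(H)=0$ and $\bigcap_FW_F\neq\emptyset$. If this holds and $H$ is not regular, then $\bigcap_FW_F$ is the set of Ulrich elements.
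\end{enumerate}
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{defect}, with $f=\xb^\bb$ for part (b). If $H$ is regular, then both conditions in (b) hold, because $\omega_H$ is principal.
\end{proof}

\section{Walls and blocks}
\label{sec:walls}

We first look at the ways of writing a minimal generator of $\omega_H$ as a sum.

\begin{Lemma}\label{sums}
Let $\ssb=\hb_1+\dots+\hb_k\in G(\omega_H)$ with $\hb_i\in H\setminus\{0\}$. Let $L$ be the span of the $\hb_i$ and $\Delta$ the cone they generate. Then the $\hb_i$ are linearly independent, $C\cap L=\Delta$, the facets of $\Delta$ lie in the boundary of $C$, and $H\cap L=\bigoplus_i\NN\hb_i$. In particular $k\leq d$, with equality only if $H$ is regular.
\end{Lemma}

\begin{proof}
The minimality of $\ssb$ means that
\begin{equation}\label{minimal}
\ssb-\hb\notin\inte C\quad\text{for all }\hb\in H\setminus\{0\}.
\end{equation}
Since $\ssb\in\relint\Delta\cap\inte C$, we have $\relint\Delta\subseteq\inte C$. If the $\hb_i$ were dependent, a proper subfamily would be a basis of $L$. Its sum would lie in $\relint\Delta$, against \eqref{minimal}. So $\Delta$ is simplicial.

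The facet of $\Delta$ opposite to $\hb_i$ has $\ssb-\hb_i$ in its relative interior. By \eqref{minimal}, this facet lies in the boundary of $C$. A segment from $\ssb$ to a point of $(C\cap L)\setminus\Delta$ would cross a facet of $\Delta$ at an interior point of $C$. Hence $C\cap L=\Delta$.

Finally, let $\qb=\sum_i y_i\hb_i$ be a lattice point with $0\leq y_i<1$. Then $\ssb-\qb\in\relint\Delta$, so $\qb=0$ by \eqref{minimal}.
\end{proof}

\begin{Corollary}\label{low}
If $H$ is not regular, then $w_F\leq(d-1)z_F$ for all $F\in\Fc$.
\end{Corollary}

\begin{proof}
The sum of $d$ linearly independent lattice points of $F$ lies in $\omega_H$. By Lemma~\ref{sums} it is not a minimal generator. So it equals $\cb+\hb$ with $\cb\in\omega_H$ and $\hb\in H\setminus\{0\}$, and then $\nu_F(\cb)\leq dz_F-z_F$.
\end{proof}

\begin{Definition}\label{def:wall}
Elements $\ab_1,\dots,\ab_{d-1}\in B_H$ form a \emph{wall} of $H$ if their sum belongs to $G(\omega_H)$.
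\end{Definition}

\begin{Notation}\label{not:wall}
Given a wall, we set $\ssb=\ab_1+\dots+\ab_{d-1}$ and $\Delta=\cone(\ab_1,\dots,\ab_{d-1})$. By Lemma~\ref{sums}, the span $L$ of $\Delta$ is the kernel of a nonzero linear form $\varphi$, and $\omega_H\cap L=\ssb+\bigoplus_j\NN\ab_j$. Let
\[
C_1=C\cap\{\varphi\geq0\},\qquad C_2=C\cap\{\varphi\leq0\},\qquad H_i=C_i\cap\ZZ^d .
\]
We say that the wall \emph{cuts} $H$ into $H_1$ and $H_2$. Both have rank $d$, since $L$ meets $\inte C$.
\end{Notation}

The following exchange property lets us move any computation to one side of a wall.

\begin{Lemma}\label{exchange}
Let $\pb,\qb\in H$ with $\varphi(\pb)\varphi(\qb)<0$.
\begin{enumerate}
\item[(a)] There is an index $j$ with $\pb+\qb-\ab_j\in H\setminus\{0\}$.
\item[(b)] If $\pb\in\omega_H$, there is an index $j$ with $\pb+\qb-\ab_j\in\omega_H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose first that $\lambda=|\varphi(\pb)/\varphi(\qb)|\leq1$. The point $\pb+\lambda\qb$ lies in $C\cap L=\Delta$. Write it as $\sum_jy_j\ab_j$ with $y_j\geq0$. Then
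\[
\ssb-\pb=\lambda\qb+\sum_j(1-y_j)\ab_j
\qquad\text{and}\qquad
\pb+\qb=(1-\lambda)\qb+\sum_jy_j\ab_j .
\]
If all $y_j<1$, the first equation contradicts \eqref{minimal}. So some $y_j\geq1$, and the second equation gives $\pb+\qb-\ab_j\in H$. This element is nonzero because $\ab_j\in B_H$. Part (a) follows by symmetry.

Let $\pb\in\omega_H$. If $\lambda\leq1$, then all $y_j$ are positive. If moreover all $y_j\leq1$, then $\ssb-\pb\in H\setminus\{0\}$, against the minimality of $\ssb$. So some $y_j>1$, and then $\pb+\qb-\ab_j\in C+\relint\Delta\subseteq\inte C$. If $\lambda>1$, the first paragraph with $\pb$ and $\qb$ interchanged gives $\pb+\qb-\ab_j\in(1-\lambda^{-1})\pb+\Delta\subseteq\inte C$ for some $j$.
\end{proof}

\begin{Lemma}\label{polyhedra}
One has $\conv(H_i\setminus\{0\})=\Gamma\cap C_i$ for $i=1,2$. Hence the bounded facets for $H_i$ are the sets $F\cap C_i$, $F\in\Fc$, of dimension $d-1$. Moreover, $\Gamma\cap L=\conv\big((H\cap L)\setminus\{0\}\big)$.
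\end{Lemma}

\begin{proof}
Let $\ub$ be a rational point of $\Gamma\cap C_1$. For some $k\geq1$, the point $k\ub$ is a sum of $k$ nonzero elements of $H$. If two summands $\pb,\qb$ lie strictly on opposite sides of $L$, replace them by $\ab_j$ and $\pb+\qb-\ab_j$, as in Lemma~\ref{exchange}(a). This lowers the sum of the values $|\varphi|$ of the summands, and these values lie in a discrete set. So after finitely many steps all summands lie in $H_1$, and they all lie in $L$ if $\ub\in L$. Rational points are dense, so the assertions follow.
\end{proof}

\begin{Theorem}\label{additive}
If a wall cuts $H$ into $H_1$ and $H_2$, then
\[
e(K[H])=e(K[H_1])+e(K[H_2])\qquad\text{and}\qquad \delta(H)=\delta(H_1)+\delta(H_2).
\]
\end{Theorem}

\begin{proof}
The first equality follows from Lemmas~\ref{rees}(a) and \ref{polyhedra}. For the second we compare the terms of $\delta$ one at a time. Put $\varepsilon_i=1$ if $H_i$ is regular, and $\varepsilon_i=0$ otherwise.

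The facets of $C_i$ are pieces of facets of $C$, together with $\Delta$. The cone $\Delta$ is unimodular, so it contributes $1$ to $e_\partial(H_i)$. By Lemma~\ref{polyhedra},
\begin{equation}\label{add1}
e_\partial(H)=e_\partial(H_1)+e_\partial(H_2)-2 .
\end{equation}

Next we count generators. Let $\cb\in\omega_H\cap C_1$, and suppose that $\cb=\pb+\qb$ with $\pb\in\omega_H$ and $\qb\in H\setminus\{0\}$. By Lemma~\ref{exchange}(b) we may choose $\pb$ and $\qb$ in $C_1$. Thus $G(\omega_H)\cap C_1$ is the minimal generating set of the $H_1$-ideal
\[
\omega_H\cap C_1=\omega_{H_1}\cup(\ssb+H_1).
\]
It consists of $\ssb$ and the elements of $G(\omega_{H_1})$ outside $\ssb+H_1$. An element of $G(\omega_{H_1})\cap(\ssb+H_1)$ is a sum of $d$ nonzero elements of $H_1$. By Lemma~\ref{sums}, it can exist only if $H_1$ is regular. If $H_1$ is regular, then its basis is $\ab_1,\dots,\ab_{d-1},\hb$ for some $\hb$, and $G(\omega_{H_1})=\{\ssb+\hb\}$. The same holds for $H_2$, so
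\begin{equation}\label{add2}
r(H)=1+r(H_1)+r(H_2)-\varepsilon_1-\varepsilon_2 .
\end{equation}

Finally, let $F\in\Fc$ be such that $F_1=F\cap C_1$ has dimension $d-1$, and let $w_{F_1}=\min\nu_F(\omega_{H_1})$. Choose a lattice point $\hb\in F_1$ with $\varphi(\hb)>0$. For $\cb\in\omega_H$ with $\varphi(\cb)<0$, Lemma~\ref{exchange}(b) gives $\cb'=\cb+\hb-\ab_j\in\omega_H$ with
\begin{equation}\label{move}
\varphi(\cb')=\varphi(\cb)+\varphi(\hb)\qquad\text{and}\qquad \nu_F(\cb')\leq\nu_F(\cb).
\end{equation}
Iterating, we see that $w_F$ is attained on $\omega_H\cap C_1$. Hence $w_F=\min\{w_{F_1},\nu_F(\ssb)\}$.

If $H_1$ is not regular, then $w_{F_1}\leq(d-1)z_F\leq\nu_F(\ssb)$ by Corollary~\ref{low}, so $w_F=w_{F_1}$. If $H_1$ is regular, then $F_1$ is its only bounded facet, $v_{F_1}=1$, $w_{F_1}=d$ and $w_F=\nu_F(\ssb)=d-1$. Since volumes are additive,
\begin{equation}\label{add3}
\sum_Fv_Fw_F=\sum_{F_1}v_{F_1}w_{F_1}+\sum_{F_2}v_{F_2}w_{F_2}-\varepsilon_1-\varepsilon_2 ,
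\end{equation}
where $F_i$ runs over the bounded facets for $H_i$. Equations \eqref{add1}, \eqref{add2} and \eqref{add3} give the claim.
\end{proof}

Each cut lowers the multiplicity. So if we cut $H$ along a wall, then cut the pieces along walls of their own, and so on, the process stops. The resulting semigroups without walls are the \emph{blocks} of $H$. They may depend on the choices made, but everything below holds for every choice.

\section{Ulrich elements in semigroups without walls}
\label{sec:main}

By Corollary~\ref{criterion}, it remains to understand what happens when $\delta(H)=0$ and the sets $W_F$ have no common element. We need two facts on residues. The first is proved by the polyhedral homotopy of Huber and Sturmfels \cite{HS}.

For Laurent polynomials $G_1,\dots,G_n$ in $y_1,\dots,y_n$, we write $\Jac=\det(y_k\,\partial G_j/\partial y_k)$. By Kouchnirenko's theorem \cite{Kou}, $n$ general complex Laurent polynomials with a given support have $\Vol(Q)$ common zeros in $(\CC^*)^n$, all simple. Here $Q$ is the convex hull of the support.

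\begin{Lemma}\label{nonzero}
Let $Q\subset\RR^n$ be an $n$-dimensional lattice polytope, and let $\ab_1,\dots,\ab_n$ be affinely independent lattice points in a facet of $Q$, with sum $\ssb$. For general $G_j=\sum_{\ab\in Q\cap\ZZ^n}\gamma_{j\ab}y^\ab$, $j=1,\dots,n$, one has
\[
\sum_{y}\frac{y^{\ssb}}{\Jac(y)}\neq0,
\]
where $y$ runs over the common zeros in $(\CC^*)^n$.
\end{Lemma}

\begin{proof}
The sum is a rational function of the coefficients, and simple zeros persist under perturbation. So it suffices to find one system with $\Vol(Q)$ simple zeros over which the sum is nonzero.

Pick a lattice point $\ab_0\in Q$ outside the given facet. Define $h=0$ on $\ab_0,\dots,\ab_n$ and $h=1$ on the other lattice points of $Q$. Take general $\gamma_{j\ab}$, and replace them by $\gamma_{j\ab}\tau^{h(\ab)}$ with $\tau>0$ small.

A maximal cell $Q'$ of the regular subdivision defined by $h$ is given by an affine function with $\alpha\cdot\ab+\beta\leq h(\ab)$ for all $\ab\in Q\cap\ZZ^n$. The cell is the convex hull of the points where equality holds. Substitute $y=\tau^{-\alpha}y'$, divide by $\tau^\beta$, and let $\tau\to0$. The system tends to a general system supported on those points, which has $\Vol(Q')$ simple zeros. By the implicit function theorem, the cells together yield $\Vol(Q)$ distinct simple zeros for small $\tau$.

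A zero coming from $Q'$ contributes to the sum a bounded quantity times $\tau^m$, where
\[
m=-\alpha\cdot\ssb-n\beta=\sum_{j=1}^n\big(h(\ab_j)-\alpha\cdot\ab_j-\beta\big).
\]
Here $m>0$ unless $Q'$ contains $\ab_1,\dots,\ab_n$. These points span an $(n-1)$-simplex in the boundary of $Q$, so only the cell $\conv(\ab_0,\dots,\ab_n)$ contains them all.

The limit system for that cell is obtained from binomials $y^{\ab_j}-c_jy^{\ab_0}$ by an invertible matrix $A$. It has $|N|$ zeros, where $N=\det(\ab_j-\ab_0)_{j=1}^n$. At each of them $\Jac=N\det(A)\,y^\ssb$. So the whole sum tends to $\pm1/\det(A)\neq0$.
\end{proof}

\begin{Notation}\label{not:curve}
Let $K=\CC$. Let $g_1,\dots,g_{d-1}$ be general linear combinations of the monomials $\xb^\ab$ with $\ab\in B_H$, and let $Y\subset X$ be their zero set.

On $\widetilde X$ the $g_j$ are general sections of a base point free linear system in $\Lc$. By Bertini's theorem, their common zeros form a smooth curve $\widetilde Y$. This curve avoids the torus orbits of codimension at least two and meets the invariant divisors transversally. The finite set $\Pc=\widetilde Y\cap\pi^{-1}(0)$ corresponds to the branches of $Y$ at the origin. It is the disjoint union of the sets $\Pc_F=\widetilde Y\cap D_F$.

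Let $\overline A=\prod_{P\in\Pc}\widehat{\mathcal O}_{\widetilde Y,P}$, and let $\psi\colon\widehat R\to\overline A$ be the natural map from the $\mm$-adic completion of $R$. It makes $\overline A$ a finite $\widehat R$-module. At $P\in\Pc_F$ the series $\psi(\xb^\cb)$ has order $\nu_F(\cb)$. The series $\psi(f_0)$ has order $w_F$ there, because a general $\widetilde Y$ avoids the zeros of the initial form of $f_0$ on $D_F$.

Let $\Theta=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}$. Let $\eta$ be the meromorphic $1$-form on $\widetilde Y$ defined by $dg_1\wedge\dots\wedge dg_{d-1}\wedge\eta=\Theta$. For $u\in\overline A$ we put
\[
\Res(u)=\sum_{P\in\Pc}\res_P(u\eta).
\]
\end{Notation}

Part (a) below is a form of Rosenlicht's classical description of the dualizing module of a curve.

\begin{Lemma}\label{residues}
\begin{enumerate}
\item[(a)] $\Res$ vanishes on $\psi(\omega_R\widehat R)$.
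\item[(b)] Let $F,F'\in\Fc$ meet in a face of dimension $d-2$, and let $\ssb$ be the sum of $d-1$ affinely independent lattice points of $F\cap F'$. Let $\epsilon\in\overline A$ be an idempotent that equals $1$ on $\Pc_F$ and $0$ on $\Pc_{F'}$. Then $\Res(\epsilon\,\psi(\xb^\ssb))\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The map $\Res$ kills all series of sufficiently high order. So it suffices to treat $\xb^\cb$ with $\cb\in\omega_H$. The form $\xb^\cb\Theta$ is holomorphic on the smooth locus of $X$: its order along the divisor of a facet of $C$ with primitive inner normal $\ell$ is $\ell(\cb)-1\geq0$.

Embed $X$ in an affine space. Take a small closed ball $U$ around the origin whose boundary meets $Y$ transversally, at points of the torus where $g=(g_1,\dots,g_{d-1})$ is a submersion. The singular locus of $X$ has dimension at most $d-2$. Hence, for general small $\tau\in\CC^{d-1}$, the fiber $g^{-1}(\tau)$ avoids it, and $\tau$ is a regular value of $g$.

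Then $g^{-1}(\tau)\cap U$ is a compact Riemann surface with boundary, on which $\xb^\cb\Theta/(dg_1\wedge\dots\wedge dg_{d-1})$ is a holomorphic $1$-form. Its integral over the boundary is zero. As $\tau\to0$, this integral tends to $2\pi i\Res(\psi(\xb^\cb))$.

(b) Let $F''\in\Fc$, and write $\nu=\nu_{F''}$ and $z=z_{F''}$. Choose a monomial $t$ with $\nu(t)=1$, and monomials $y_1,\dots,y_{d-1}$ whose exponents form a basis of $\ker\nu$. These are coordinates near the open orbit of $D_{F''}$.

Write $g_j=t^zG_j(t,y)$. The $G_j(0,y)$ are general Laurent polynomials supported on the lattice points of a translate of $F''$, and their common zeros are the points of $\Pc_{F''}$. Along $\widetilde Y$ we have $dg_j=t^z\,dG_j$. Therefore
\[
\eta=\pm\,\frac{1}{t^{(d-1)z}\Jac(t,y)}\,\frac{dt}{t},
\]
where $\Jac$ is taken with respect to $y$ and does not vanish on $\Pc_{F''}$.

Thus $\xb^\ssb\eta$ is holomorphic on $\Pc_{F''}$ unless $\nu(\ssb)=(d-1)z$. That equality means that all summands of $\ssb$ lie in $F''$, so that $F''\in\{F,F'\}$. Hence only $\Pc_F$ contributes to $\Res(\epsilon\,\psi(\xb^\ssb))$. Up to sign, its contribution is the sum in Lemma~\ref{nonzero} for a translate of the polytope $F$, and so it is nonzero.
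\end{proof}

\begin{Proposition}\label{key}
Assume that $\delta(H)=0$. Let $F,F'\in\Fc$ meet in a face of dimension $d-2$, and suppose that $W_F\neq W_{F'}$. Then any $d-1$ affinely independent lattice points of $F\cap F'$ form a wall.
\end{Proposition}

\begin{proof}
The statement concerns only $H$, so we may take $K=\CC$ and use Notation~\ref{not:curve}. The module $E=E_{f_0}$ is nonzero, since $r(H)\geq2$, and it is Ulrich by Corollary~\ref{criterion}.

The ideal $J=(g_1,\dots,g_{d-1})$ is a reduction of $\mm$ on $E$, because the $g_j$ are general and $\dim E=d-1$. So $E/JE$ has length $e(E)=\mu(E)$, that is, $\mm E=JE$. Since $f_0\notin\mm\omega_{R_\mm}$, this gives
\[
\mm\,\omega_{R_\mm}=J\omega_{R_\mm}+f_0\,\mm R_\mm .
\]
Set $\nn=\psi(\mm\widehat R)$ and $\Omega=\psi(\omega_R\widehat R)$. As $\psi(J)=0$, we obtain
\begin{equation}\label{curve}
\nn\,\Omega=\psi(f_0)\,\nn .
\end{equation}

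For $\cb\in G(\omega_H)$ let $u_\cb=\psi(\xb^\cb)/\psi(f_0)\in\overline A$. Let $B\subseteq\overline A$ be the ring generated by $\psi(\widehat R)$ and all $u_\cb$. By \eqref{curve} we have $u_\cb\nn\subseteq\nn$. Hence $\nn$ is a $B$-module, and so is $\nn\Omega=\psi(f_0)\nn$.

The ring $B$ is finite over a complete local ring, so it is a product of local rings. Its maximal ideals are the kernels of the evaluations at the points of $\Pc$. For $P\in\Pc_{F''}$ we have $u_\cb(P)\neq0$ if and only if $\cb\in W_{F''}$. Since $W_F\neq W_{F'}$, no maximal ideal of $B$ comes both from $\Pc_F$ and from $\Pc_{F'}$. So $B$ contains an idempotent $\epsilon$ that equals $1$ on $\Pc_F$ and $0$ on $\Pc_{F'}$.

Let $\ssb$ be the sum of the given lattice points. They belong to $B_H$. The cone over $F\cap F'$ is an inner face of a subdivision of $C$, so $\ssb\in\omega_H$. Suppose that $\ssb\notin G(\omega_H)$. Then $\psi(\xb^\ssb)\in\nn\Omega$, and hence
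\[
\epsilon\,\psi(\xb^\ssb)\in\nn\Omega\subseteq\Omega .
\]
This contradicts Lemma~\ref{residues}: the residue of this element is zero by (a) and nonzero by (b).
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $H$ be a normal affine semigroup of rank $d\geq2$ and let $K$ be a field. Then $K[H]$ is almost Gorenstein if and only if every block of $H$ has an Ulrich element. In particular, if $H$ has no walls, then $K[H]$ is almost Gorenstein if and only if $H$ has an Ulrich element.
\end{Theorem}

\begin{proof}
By Theorem~\ref{additive}, $\delta(H)$ is the sum of the defects of the blocks, and these are nonnegative. By Corollary~\ref{criterion}(a), we may therefore assume that $H$ has no walls. If $H$ has an Ulrich element, then $K[H]$ is almost Gorenstein by definition.

Conversely, let $\delta(H)=0$. By Proposition~\ref{key}, $W_F=W_{F'}$ whenever $F$ and $F'$ meet in dimension $d-2$. Any two bounded facets are joined by a chain of such pairs, because their cones subdivide $C$. So all the sets $W_F$ are equal, and $H$ has an Ulrich element by Corollary~\ref{criterion}(b).
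\end{proof}

Suppose that $C$ is simplicial, and let $l$ be the linear form with value $1$ on the primitive generators of its extremal rays. Following \cite[Definition 2.5]{HJS}, $H$ is called \emph{slim} if $l\geq1$ on $B_H\setminus\omega_H$.

\begin{Corollary}\label{slim}
Assume that $\Gamma$ has only one bounded facet, or that $H$ is slim and $d\geq3$. Then $K[H]$ is almost Gorenstein if and only if $H$ has an Ulrich element.
\end{Corollary}

\begin{proof}
The first case follows from Corollary~\ref{criterion}. In the second case, by Theorem~\ref{main}, we may assume that $H$ has a wall. As $d\geq3$, its elements lie in the boundary of $C$, by Lemma~\ref{sums}. So $l\geq1$ on $\Gamma\cap L$, by Lemma~\ref{polyhedra}.

Suppose that $l(\pb)<1$ for some $\pb\in H\setminus\{0\}$. Then $\pb\notin L$. The segment from $\pb$ to the primitive generator of an extremal ray strictly on the other side of $L$ meets $\Gamma\cap L$ at a point with $l<1$. This is impossible. Hence $l\geq1$ on $\Gamma$, and we are in the first case.
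\end{proof}

In rank two we recover the known fact that $R$ is almost Gorenstein, and we find all Ulrich elements.

\begin{Corollary}\label{two}
Let $d=2$. Then all blocks are regular and $K[H]$ is almost Gorenstein. If $H$ is not regular, its Ulrich elements are the points of $\omega_H$ that lie on every bounded edge of $\Gamma$.
\end{Corollary}

\begin{proof}
If $H$ is not regular, then $G(\omega_H)\subseteq B_H$ by \cite[Lemma 1.1]{HJS}, so every minimal generator of $\omega_H$ is a wall. This proves the first assertion. In the same case, Corollary~\ref{low} gives $w_F\leq z_F$, and hence $W_F=\omega_H\cap F$. Now apply Corollary~\ref{criterion}(b).
\end{proof}

\section{The almost Gorenstein property in dimension $3$}
\label{sec:three}

In this section $d=3$. Recall that $I_H=\omega_H\cap\Sigma$, that two points of $I_H$ are joined if they lie on a common bounded facet, and that $\kappa(H)$ is the number of connected components of this graph. We first treat the blocks.

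\begin{Lemma}\label{block3}
If $H$ has no walls, then $\delta(H)=|I_H|-\kappa(H)$ and $\kappa(H)\leq1$.
\end{Lemma}

\begin{proof}
If $H$ is regular, then all three numbers vanish, so assume that it is not. Triangulate the facets $F\in\Fc$ using all their lattice points. For a triangle $T\subseteq F$ write $z_T=z_F$ and $w_T=w_F$. The facet $F$ contains $v_F$ triangles. Let $t$ be the total number of triangles.

If $\ab,\ab'$ are the ends of an edge, then $\conv(0,\ab,\ab')$ has no lattice points besides its vertices. So $\ab,\ab'$ form a basis of the lattice in their plane. It follows that $e_\partial(H)$ is the number of boundary edges of the disc $\Sigma$. The inner vertices of this disc are the points of $I_H$, and Euler's formula gives
\begin{equation}\label{euler}
t=2|I_H|+e_\partial(H)-2 .
\end{equation}

Let $T\subseteq F$ have vertices $\ab_1,\ab_2,\ab_3$. The differences of these vertices generate $\ker\nu_F$. So $\nu_F$ induces an isomorphism $\ZZ^3/\sum_i\ZZ\ab_i\cong\ZZ/z_T\ZZ$. Hence there are $z_T-1$ nonzero lattice points $\qb=\sum_iy_i\ab_i$ with $0\leq y_i<1$; we call them the box points of $T$. By the previous paragraph, all their coordinates $y_i$ are positive.

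Both $\qb$ and $\ab_1+\ab_2+\ab_3-\qb$ are nonzero elements of $H$ whose $\nu_F$-value is not divisible by $z_T$. Therefore $z_T<\nu_F(\qb)<2z_T$, and the box points take the values $z_T+1,\dots,2z_T-1$. In particular, they lie in $B_H\cap\omega_H\subseteq G(\omega_H)$. The same is true of the points of $I_H$.

Any other element of $G(\omega_H)$ would be a sum of $k\geq2$ vertices of a triangle. The case $k=2$ gives a wall, and $k\geq3$ is excluded by Lemma~\ref{sums}. Hence $r(H)=|I_H|+\sum_T(z_T-1)$. Together with \eqref{euler}, this gives
\begin{equation}\label{delta3}
\delta(H)=\sum_Tw_T-e_\partial(H)-|I_H|-\sum_T(z_T-1)+1=\sum_T(w_T-z_T)+|I_H|-1 .
\end{equation}

If $t=1$, then $I_H=\emptyset$ and $z_T\geq2$. In this case $w_T=z_T+1$, and \eqref{delta3} gives $\delta(H)=0$.

Let $t\geq2$, and let $\ab,\ab'$ be the ends of an inner edge. Then $\ab+\ab'\in\omega_H$. As there are no walls, $\ab+\ab'=\cb+\hb$ with $\cb\in\omega_H$ and $\hb\in H\setminus\{0\}$. For each $F\in\Fc$ that contains the edge, this forces $\nu_F(\cb)=z_F$, that is, $\cb\in F$.

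Every triangle has an inner edge, so $w_T=z_T$ for all $T$. Moreover, any two facets with a common edge share a point of $I_H$. So $\kappa(H)=1$, and \eqref{delta3} gives $\delta(H)=|I_H|-1$.
\end{proof}

\begin{Theorem}\label{three}
Let $H$ be a normal affine semigroup of rank $3$. Then
\[
\delta(H)=|I_H|-\kappa(H).
\]
Hence $K[H]$ is almost Gorenstein if and only if no bounded facet of $\Gamma$ contains two elements of $\omega_H$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{block3} and Theorem~\ref{additive}, it suffices to show the following: if a wall cuts $H$ into $H_1$ and $H_2$, then the graph on $I_H$ is the disjoint union of the graphs on $I_{H_1}$ and $I_{H_2}$.

Every point of $\omega_H\cap L$ is a sum of at least two nonzero elements of $H$. So $I_H\cap L=\emptyset$. By Lemma~\ref{polyhedra}, $I_H$ is the disjoint union of $I_{H_1}$ and $I_{H_2}$, and two points of $I_{H_i}$ are joined for $H_i$ if and only if they are joined for $H$.

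Suppose that some $F\in\Fc$ contains $\cb_1\in I_{H_1}$ and $\cb_2\in I_{H_2}$. Then $F\cap C_1$ is a lattice polygon with the edge $F\cap L$. The values of $\varphi$ on the lattice points in the plane of $F$ form a cyclic group. Its positive generator is attained at some lattice point $\hb\in F\cap C_1$, namely at the apex of a unimodular triangle on that edge.

Starting from $\cb_2$, apply \eqref{move} repeatedly with this $\hb$. All points obtained lie in $\omega_H\cap F$, and one of them has $\varphi=0$. This contradicts $I_H\cap L=\emptyset$.

The last assertion follows from Corollary~\ref{criterion}(a), since $|I_H|=\kappa(H)$ exactly when the graph has no edges.
\end{proof}

\begin{Example}
Let $C$ be generated by $\ab_1=(1,0,0)$, $\ab_2=(0,1,0)$, $\ub=(-1,-1,3)$ and $\ub'=(5,2,-3)$. The bounded facets are the triangles $\conv(\ab_1,\ab_2,\ub)$ and $\conv(\ab_1,\ab_2,\ub')$, in the planes $x+y+z=1$ and $x+y+2z=1$. Each contains exactly one point of $\omega_H$, namely $(0,0,1)$ and $(2,1,-1)$, respectively.

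So $K[H]$ is almost Gorenstein, by Theorem~\ref{three}. The two sets $W_F$ are disjoint, so $H$ has no Ulrich element. The wall $\ab_1,\ab_2$ cuts $H$ into two Gorenstein blocks.
\end{Example}

\begin{Example}
Let $C$ be generated by $(5,3,1)$, $(1,5,2)$ and $(8,3,5)$, as in \cite[Remark 5.4]{HJS}. The third coordinate is positive on $H\setminus\{0\}$. It equals $1$ at the interior points $(1,2,1)$, $(2,1,1)$, $(2,2,1)$ and $(3,2,1)$. These four points therefore lie on one bounded facet. So $\delta(H)\geq3$, and $K[H]$ is not almost Gorenstein.
\end{Example}

\section{Isolated cyclic quotient singularities}
\label{sec:quot}

Let $d\geq3$ and $n\geq2$, and let $q_1,\dots,q_d$ be integers prime to $n$. In this section
\[
M=\Big\{\ub\in\ZZ^d:\sum_iq_iu_i\equiv0\bmod n\Big\}\qquad\text{and}\qquad H=M\cap\NN^d .
\]
The lattice $M$ now plays the role of $\ZZ^d$. Thus $K[H]$ is the isolated cyclic quotient singularity of type $\frac1n(q_1,\dots,q_d)$, and $\omega_H$ consists of the points of $M$ with positive coordinates.

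For $2\leq j\leq d$, let $p_j$ be the integer with $0<p_j<n$ such that $\ab_j=p_j\eb_1+\eb_j$ lies in $M$. These elements belong to $B_H$.

\begin{Proposition}\label{corner}
Suppose that $H$ has an Ulrich element $\bb$ with $b_d\geq2$. Then $p_2+\dots+p_d\leq n$, and $\ab_2,\dots,\ab_d$ form a wall.
\end{Proposition}

\begin{proof}
Let $H'=H\cap\{u_d=0\}$, regarded as a subsemigroup of $\NN^{d-1}$, and let $R'=K[H']$. Let $N$ be the quotient of $\omega_R$ by the monomials $\xb^\cb$ with $c_d\geq2$. It is a quotient of $E=\omega_R/\xb^\bb R$. It is also an $R'$-module of rank one, with a monomial basis indexed by $\Lambda\cap\NN^{d-1}$, where
\[
\Lambda=\{\ub\in\ZZ^{d-1}:(u_1+1,\dots,u_{d-1}+1,1)\in M\}.
\]
As a direct summand of $K[x_1,\dots,x_{d-1}]$, the module $N$ is Cohen--Macaulay of dimension $d-1$. The kernel $E'$ of $E\to N$ is then zero or Cohen--Macaulay of the same dimension. We have
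\[
e(E)=\mu(E)\leq\mu(E')+\mu(N)\leq e(E')+e(N)=e(E).
\]
Hence $\mu(N)=e(N)=e(R')$.

Triangulate the Newton boundary of $H'$ using all its lattice points. For a maximal simplex $T$, let $\Pi_T$ be the open parallelotope spanned by its vertices. For generic $\varepsilon\in(0,1)^{d-1}$, consider the points $\ub\in\Lambda$ with $\ub+\varepsilon\in\bigcup_T\Pi_T$. They lie in $\NN^{d-1}$ and generate $N$. By Lemma~\ref{rees}(a), there are $e(R')$ of them. So, for every generic $\varepsilon$, they are exactly the minimal generators of $N$.

We claim that no cube $\ub+(0,1)^{d-1}$ with $\ub\in\Lambda$ meets the boundary of any $\Pi_T$. Otherwise the cube meets the relative interior of a facet of $\Pi_T$. After replacing $\ub$ by $\ub-\ab$ if necessary, we may assume that this facet is spanned by the vertices of $T$ other than a vertex $\ab$. Choosing generic points on the two sides of the facet, we find $\varepsilon$ and $\varepsilon'$ with $\ub+\varepsilon\in\Pi_T$ and $\ub+\ab+\varepsilon'\in\Pi_T$. Then $\ub$ and $\ub+\ab$ are both minimal generators of $N$, which is absurd.

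Let $\beta$ be the integer with $0\leq\beta<n$ and $\beta\eb_1\in\Lambda$. This point is a minimal generator of $N$. By the claim, the cube $\beta\eb_1+(0,1)^{d-1}$ lies in a single $\Pi_T$. So $\cone(T)$ contains $(\beta+1)\eb_1$, and also $(\beta+1)\eb_1+\eb_j$ for $2\leq j\leq d-1$.

It follows that $n\eb_1$ is a vertex of $T$, and that $T$ has a second vertex in the plane spanned by $\eb_1$ and $\eb_j$. As in the proof of Lemma~\ref{block3}, these two vertices form a basis of the lattice in that plane. The second vertex thus has $j$-th coordinate $1$. Since it lies in $B_H$, it equals $\ab_j$. So the vertices of $T$ are $n\eb_1,\ab_2,\dots,\ab_{d-1}$.

The point $\beta\eb_1+\eb_2+\dots+\eb_{d-1}$ also lies in $\cone(T)$. This gives $p_2+\dots+p_{d-1}\leq\beta$, and therefore
\[
0<p_2+\dots+p_d<\beta+1+n .
\]
Both $(\beta+1,1,\dots,1)$ and $\ab_2+\dots+\ab_d=(p_2+\dots+p_d,1,\dots,1)$ lie in $M$, so their first coordinates are congruent modulo $n$. Hence $p_2+\dots+p_d=\beta+1\leq n$. Finally, $(\beta+1,1,\dots,1)$ is a minimal generator of $\omega_H$, since only a multiple of $n\eb_1$ could be subtracted from it.
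\end{proof}

\begin{Theorem}\label{quotient}
Let $K[H]$ be an isolated cyclic quotient singularity of dimension $d\geq3$, and assume that $H$ has no walls. Then $K[H]$ is almost Gorenstein if and only if it is Gorenstein.
\end{Theorem}

\begin{proof}
If $K[H]$ is almost Gorenstein, then $H$ has an Ulrich element $\bb$, by Theorem~\ref{main}. By Proposition~\ref{corner}, applied after permuting the coordinates, $\bb=(1,\dots,1)$. This element generates $\omega_H$. The converse is clear.
\end{proof}

\begin{Example}
Let $q_1=\dots=q_d=1$, so that $K[H]$ is a Veronese ring. The minimal generators of $\omega_H$ have degree less than $d+n$, while the sum of a wall has degree $(d-1)n$. So a wall can exist only if $(d,n)=(3,2)$. In that case $I_H=\emptyset$. Theorems~\ref{three} and \ref{quotient} show that $K[H]$ is almost Gorenstein if and only if $n$ divides $d$ or $(d,n)=(3,2)$. This agrees with \cite[Example 10.8]{GTT}.
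\end{Example}

\begin{Remark}
The hypothesis on walls in Theorem~\ref{quotient} cannot be dropped for $d=3$, as the last example shows. We do not know whether it can be dropped for $d\geq4$.
\end{Remark}

\end{document}
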